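# Survival and extinction of a Bose-Einstein condensate swept through a Feshbach resonance

Claude

*Autonomous unpublished manuscript*

The atom loss caused by deactivation of resonant molecules in a sweep through a Feshbach resonance has been described by the law $n_\infty=n_0/(1+sn_0)$, in which $s$ is inversely proportional to the ramp speed and independent of the deactivation rate. It is shown here that the underlying coupled Gross-Pitaevskii equations give different results. For strong deactivation the surviving density is fixed by consecutive zeros of a Coulomb wave function, with an explicit error bound. For weak deactivation it has an elementary closed form. Without molecule-molecule losses this form vanishes for $sn_0\ge2.742\ldots$. Without these losses and elastic shifts, every sufficiently slow sweep destroys the atomic condensate completely, whatever the deactivation rate, and leaves a pure molecular condensate.

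PACS: 03.75.Kk, 34.50.-s

A Na Bose-Einstein condensate can lose most of its atoms when a magnetic field $B$ carries it through a Feshbach resonance [1,2]. The resonant molecules may dissociate into excited atom pairs [3–5], or be deactivated by collisions with condensate atoms [6–8]. For the second mechanism Yurovsky, Ben-Reuven, Julienne, and Williams [7] obtained, in a fast-decay approximation, the relation

$$
n_\infty=\frac{n_0}{1+sn_0},\qquad s=\frac{6\pi|g|^2}{\hbar\mu|\dot B|}\tag{1}
$$

between the initial and final atomic densities. Here $g$ is the atom-molecule coupling and $\mu$ is the difference between the magnetic moments of a molecule and an atom pair. Reference [8] supported Eq. (1) by a contour integration, added molecule-molecule deactivation, and treated the full equations numerically (see also the review [9]). Later analytical work on the lossless crossing produced approximate formulas [10], the adiabatic limit [11], and an exact quantum solution [12,13]. We know of no closed form other than Eq. (1) for a crossing with deactivation.

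We show here that the loss depends on the deactivation rate coefficient $2\gamma$ through the parameter

$$
\epsilon=\frac{36|g|^4}{\hbar^3\gamma^2\mu|\dot B|}=\frac6\pi\,\frac{|g|^2}{\hbar^2\gamma^2n_0}\,sn_0 ,\tag{2}
$$

and that Eq. (1) is exact in neither limit of $\epsilon$. Three results are proved: (a) the survival law for $\epsilon\to0$, Eq. (9), with the error bound (12); (b) the survival law for $\epsilon\to\infty$, Eq. (14); and (c) complete extinction of the atoms in slow sweeps, Eq. (21).

The starting point is the pair of equations of Refs. [7,8] for the atomic and molecular fields, with the kinetic energy neglected as it is there. With $\hbar=1$ and $g>0$,

$$
\begin{aligned}
i\dot\varphi_a&=(V_a+\mu_aB+U_an+U_{am}M-i\gamma M)\varphi_a+2g\varphi_a^*\varphi_m,\\
i\dot\varphi_m&=(V_m+\mu_mB+U_{am}n+U_mM-i\gamma n-i\gamma_mM)\varphi_m+g\varphi_a^2 .
\end{aligned}\tag{3}
$$

Here $n=|\varphi_a|^2$ and $M=|\varphi_m|^2$, the $V$'s are trap energies, the $U$'s are elastic interactions, and $\gamma_m$ describes molecule-molecule deactivation. The position in the trap enters only as a parameter.

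Let the molecular level fall at the rate $\beta=\mu|\dot B|$ and cross the atomic threshold at $t=0$. In terms of $\psi=\varphi_m\exp(-2i\arg\varphi_a)$,

$$
\begin{aligned}
\dot n&=4gn\,\mathrm{Im}\,\psi-2\gamma nM,\\
\dot\psi&=-i(D\psi+gn-4g\psi\,\mathrm{Re}\,\psi)-\gamma(n+\lambda M)\psi,
\end{aligned}\tag{4}
$$

where

$$
D=-\beta t-\gamma(\eta n+\eta_mM),\quad \lambda=\frac{\gamma_m}{\gamma},\quad \eta=\frac{2U_a-U_{am}}{\gamma},\quad \eta_m=\frac{2U_{am}-U_m}{\gamma}.
$$

The substitution $\psi\to-\psi^*$ reverses the sign of $D$. A rising level is therefore described by the same equations with the signs of $\eta$ and $\eta_m$ reversed.

The ramp starts at a time $t_0$ with $n=n_0$ and with the quasistationary value $\psi=-gn_0/(D-i\gamma n_0)$, where $M$ is omitted from $D$. A complete sweep means $t\to\infty$ and $t_0\to-\infty$.

Consider first strong deactivation. Introduce

$$
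r=\frac1\nu=\frac{\pi}{sn},\qquad x=\frac{6g^2t}{\gamma},\qquad \psi=-i\frac g\gamma\,\nu W .
$$

Equations (4) become, without approximation,

$$
\frac{dr}{dx}=\frac23\mathrm{Re}\,W+\frac13\nu|W|^2,\qquad
\epsilon\frac{dW}{dx}=1-\Lambda W+\epsilon\Big(\frac23\nu W+c\,\nu^2|W|^2\Big)W,\tag{5}
$$

with $\Lambda=\nu-i(x+\eta\nu)$ and $c=(2-\lambda+i\eta_m)/6$. At $\epsilon=0$ one has $W=1/\Lambda$, and

$$
\frac{dr}{dx}=\frac{r}{1+(xr+\eta)^2}.\tag{6}
$$

For $\eta=0$ this is the rate equation of Ref. [7]. Integrating it with $r$ held fixed on the right side gives $r_\infty-r_0=\pi$, which is Eq. (1). However, $r$ changes while the resonance is being crossed, and the width of the resonance changes with it.

Equation (6) can be solved exactly by taking $r$ as the independent variable. The quantity $w=xr+\eta$ obeys the Riccati equation $dw/dr=1+w^2+(w-\eta)/r$. Its general solution is given by

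$$
x=-\frac1r\left(\frac{1}{\Phi}\frac{d\Phi}{dr}+\frac1{2r}+\eta\right),\tag{7}
$$

$$
\frac{d^2\Phi}{dr^2}+\left(1-\frac\eta r-\frac3{4r^2}\right)\Phi=0 .\tag{8}
$$

Equation (8) is the Coulomb wave equation with angular momentum $1/2$ and Sommerfeld parameter $\eta/2$ [14]. Equation (7) covers arbitrary starting and stopping fields. In a complete sweep $x$ runs from $-\infty$ to $\infty$, so $r$ runs from one zero of $\Phi$ to the next. Thus $r_\infty=R(r_0)$ is the first root above $r_0$ of

$$
F_{1/2}(\tfrac\eta2,r_0)\,G_{1/2}(\tfrac\eta2,r_\infty)=G_{1/2}(\tfrac\eta2,r_0)\,F_{1/2}(\tfrac\eta2,r_\infty),\tag{9}
$$

where $F$ and $G$ are the regular and irregular Coulomb functions. For $\eta=0$ this reads

$$
J_1\!\Big(\frac{\pi}{sn_0}\Big)Y_1\!\Big(\frac{\pi}{sn_\infty}\Big)=Y_1\!\Big(\frac{\pi}{sn_0}\Big)J_1\!\Big(\frac{\pi}{sn_\infty}\Big).
$$

In that case the coefficient of $\Phi$ in Eq. (8) increases monotonically to 1. By Sturm's comparison theorem, the spacing of the zeros then decreases monotonically with $r_0$, from the first zero $j_{1,1}=3.8317\ldots$ of $J_1$ to $\pi$. Hence

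$$
s<\frac1{n_\infty}-\frac1{n_0}<\frac{j_{1,1}}{\pi}\,s\approx1.22\,s ,\tag{10}
$$

and the two bounds are approached at low and at high density, respectively. Equation (1) is only the low-density limit of the rate equation from which it was derived.

Sturm's theorem also shows that $R$ increases strictly with $\eta$. The two sweep directions therefore give different losses whenever $\eta\neq0$. For $\eta>0$ the mean-field shift moves the resonance along with the field as atoms are lost. Since $\Phi$ cannot have two zeros in $r\le\eta$, one then has $n_\infty<\pi/(\eta s)$.

The accuracy of Eq. (9) at finite $\epsilon$ can be bounded explicitly. Define

$$
h=\sqrt{1+\eta^2},\qquad \rho=\tfrac43R(\tfrac34r_0),\qquad \theta=2\epsilon\rho\,(\rho+1+h+|c|),\tag{11}
$$

and suppose that $\theta\le1/5$. We shall show that the solution of the full equations (5) obeys

$$
\frac{dr}{dx}=\frac{\kappa(x)\,r}{1+(xr+\eta)^2},\qquad |\kappa(x)-1|\le1.4\,\theta .\tag{12}
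$$

A constant $\kappa$ is equivalent to replacing $s$ by $\kappa s$, and gives $r_\infty=\kappa R(r_0/\kappa)$. By the comparison theorem for first-order equations, *the true $n_\infty$ lies between the values given by Eq. (9) with $s$ replaced by $(1\pm1.4\theta)s$.* The bound is uniform as $n_0\to\infty$. For $\eta=0$, for example, $\rho<r_0+5.11$.

To prove Eq. (12), let $y=|\Lambda|^2|W-1/\Lambda|/\nu$, which vanishes initially. As long as $y\le\theta$, the inequality $|\Lambda|\ge\nu$ shows that $|\Lambda W|$ and $|\Lambda|^2\,\mathrm{Re}\,W/\nu$ differ from 1 by at most $\theta$. The first of Eqs. (5) then gives Eq. (12). It follows that

$$
\kappa<4/3,\qquad r\le\rho,\qquad |d\nu/dx|\le\kappa\nu,\qquad |d\Lambda/dx|\le1+\kappa h\nu .
$$

Inserting these bounds in the second of Eqs. (5), and using $\mathrm{Re}\,\Lambda=1/r$, we obtain

$$
\frac{dy}{dx}\le-\frac{y}{\epsilon r}+(2r+2\kappa h+\kappa)\,y+r+\kappa h+\tfrac23(1+\theta)^2+|c|(1+\theta)^3 .
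$$

At $y=\theta$ the right side is at most $-\theta/(\epsilon\rho)+1.4\rho+1.8h+1.3+1.8|c|$, which is negative by Eq. (11). Thus $y$ never reaches $\theta$, and Eq. (12) holds throughout the sweep.

We turn now to weak deactivation. Define

$$
n_1=\frac3{2s}\ln\!\big(2-e^{-2sn_0/3}\big),\qquad
I(n,M)=n\Big[1-(1-\lambda)\frac Mn\Big]_+^{1/(1-\lambda)},\tag{13}
$$

where $[\cdot]_+$ is the positive part, and $I=ne^{-M/n}$ for $\lambda=1$. The result to be proved is

$$
\lim_{\epsilon\to\infty}n_\infty=I\Big(n_1,\frac{n_0-n_1}2\Big),\tag{14}
$$

at fixed $\lambda,\eta,\eta_m$, uniformly on compact intervals of $sn_0>0$. It describes a lossless crossing that leaves $n_1$ atoms, followed by slow mutual destruction of atoms and molecules.

From here on, time is measured in units of $\beta^{-1/2}$ and density in units of $\beta/g^2$. Then $g=\beta=1$, $s=6\pi$, and $\gamma=6/\sqrt\epsilon$. With $X+iY=n\psi$ and $N=n+2M$, Eqs. (4) give

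$$
\begin{aligned}
\dot n&=4Y-2\gamma nM,\qquad \dot M=-2Y-2\gamma M(n+\lambda M),\\
\dot X&=DY-\gamma(N+\lambda M)X .
\end{aligned}\tag{15}
$$

In particular $\dot N\le-6\gamma nM$, so $N$ decreases and $\gamma\int nM\,dt\le N/6$. Here and in Eq. (16), $N$ is the value at the start of the interval considered.

The coherent exchange $Y$ has little net effect away from resonance. The last of Eqs. (15) gives

$$
Y=-\frac{d}{dt}\frac Xt+Y_1,\qquad Y_1=-\frac X{t^2}+O\!\Big(\frac{\gamma Nn\sqrt M}{|t|}\Big).
$$

Apply the Schwarz inequality to the last term, with $\sqrt{\gamma nM}$ as one factor. On any interval lying in $t\ge T$ or in $t\le-T$ this yields

$$
\sup\Big|\frac Xt\Big|+\int|Y_1|\,dt=O(\alpha),\qquad \alpha=\frac{N^{3/2}}T+N^2\sqrt{\frac\gamma T}.\tag{16}
$$

Before the crossing, integration of the equation for $M$ shows that $M(-T)$ and $\gamma\int_{t_0}^{-T}nM\,dt$ are both $O(\alpha)$. Hence $n(-T)=n_0+O(\alpha)$.

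After the crossing we use the function $I$. It is constant along the flow defined by the $\gamma$ terms in the first line of Eqs. (15), because $n\,\partial_nI+(n+\lambda M)\,\partial_MI=0$. Its gradient is bounded for $M\ge0$, and also for small negative $M/n$.

The shifted densities $\tilde n=n+4X/t$ and $\tilde M=M-2X/t\ge-n^2/t^2$ lie in this domain for large $t$. They follow the same flow up to terms $O(|Y_1|+\gamma N|X|/t)$, whose integral is $O(\alpha)$. Thus $I(\tilde n,\tilde M)$ has a limit, and changes by only $O(\alpha)$ after time $T$.

Moreover $nM\to0$, since this product is integrable and has a bounded derivative. As $|n-I|\le\min(n,M)$, we conclude that

$$
n_\infty=I\big(n(T),M(T)\big)+O(\alpha).\tag{17}
$$

On the fixed interval $[-T,T]$ the solution converges to a lossless one as $\gamma\to0$. Equation (14) therefore follows, on letting $\gamma\to0$ and then $T\to\infty$, from a property of the lossless equations: if $n(-T)\to n_0$ and $M(-T)\to0$, then $n(T)\to n_1$. The expression for $n_1$ is known. Malla *et al.* [13] found it as the large-particle-number limit of their quantum solution. Since we need it for the mean-field equations, we derive it by the isomonodromy method [15].

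For $\gamma=0$ and a rising level, Eqs. (3) reduce to $\dot\varphi_a=-2i\varphi_a^*\varphi_m$ and $\dot\varphi_m=-it\varphi_m-i\varphi_a^2$. Define

$$
Q=\begin{pmatrix}0&-2i\varphi_m\\2i\varphi_m^*&0\end{pmatrix},\qquad
S=\begin{pmatrix}n&-\varphi_a^2\\\varphi_a^{*2}&-n\end{pmatrix}.
$$

These matrices obey $\dot S=[Q,S]$ and $2\dot Q=2[\sigma_3,S]-it[\sigma_3,Q]$, which are the compatibility conditions of

$$
\partial_t\Psi=(-iz\sigma_3+Q)\Psi,\qquad
\partial_z\Psi=\Big[i(2z-t)\sigma_3-2Q-\frac{2i}zS\Big]\Psi .\tag{18}
$$

Let $P$ be the propagator of the second equation along the real $z$ axis, passing above $z=0$. For $z\to\pm\infty$, the first equation changes only the phases of the two components in any finite time. Hence $|P_{12}|$ is independent of $t$.

For large $|t|$ the propagator factorizes. On the real axis the diagonal elements of the matrix in the $z$ equation are $\pm ip$, with $p=2z-t-2n/z$. The off-diagonal ones are $if$ and $-if^*$, with $f=4\varphi_m+2\varphi_a^2/z$.

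Outside the windows $|z-t/2|<|t|^{1/4}$ and $|z|<|t|^{-1/2}$, the ratio $f/p$ is $O(|t|^{-1/4})$. So is its total variation, since it is a rational function of fixed degree. Local diagonalization then shows that propagation outside the windows is diagonal and unitary, up to $O(|t|^{-1/4})$.

In the first window $p=2(z-t/2)$ and $f=4\varphi_m$, up to $O(1/|t|)$. This is the parametric curve-crossing problem. Its propagator $P^{(1)}$ satisfies $|P^{(1)}_{12}|^2=e^{\pi|f|^2/2}-1=e^{8\pi M}-1$ [16].

In the second window the matrix is $-it\sigma_3-2iS/z+O(1)$, which defines a confluent hypergeometric system. In both windows the model propagators are bounded, so the omitted terms contribute $o(1)$.

The hypergeometric solutions behave at large $|tz|$ as $\exp[-i\sigma_3(tz+2n\ln z)]$. The one that decays in the upper half-plane keeps this form for $0\le\arg z\le\pi$ [14]. The propagator $P^{(0)}$ across the second window is therefore upper triangular for $t<0$ and lower triangular for $t>0$, with

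$$
|P^{(0)}_{22}|=1/|P^{(0)}_{11}|=e^{2\pi n}.
$$

Passing below the origin gives $\sigma_1P^{(0)*}\sigma_1$ instead. Since $S$ is nilpotent, a circuit of the origin has trace 2. This fixes the modulus of the nonzero off-diagonal element of $P^{(0)}$ to be $2\sinh2\pi n$.

At $t=-T$ the factor $P^{(1)}$ becomes diagonal, and $|P_{12}|\to2\sinh2\pi n_0$. At $t=T$ the window at the origin is passed first, and $|P_{12}|=|P^{(1)}_{12}P^{(0)}_{22}|+o(1)$. Equating the two values gives

$$
e^{4\pi n}\big(e^{8\pi M}-1\big)=4\sinh^22\pi n_0 .
$$

With $n+2M=n_0$ this is $e^{4\pi n}=2-e^{-4\pi n_0}$, so $n=n_1$. The proof of Eq. (14) is complete.

For the model of Ref. [7], in which $\lambda=0$, Eq. (14) becomes

$$
\frac{n_\infty}{n_0}\to\left[\frac9{4sn_0}\ln\!\big(2-e^{-2sn_0/3}\big)-\frac12\right]_+ .\tag{19}
$$

The bracket changes sign once, when $\tau=e^{2sn_0/9}$ satisfies $\tau^3=\tau^2+\tau+1$. This happens at

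$$
sn_0=\tfrac92\ln1.83928\ldots=2.742\ldots,\tag{20}
$$

where Eq. (1) predicts that 27% of the atoms survive.

Above this threshold the atoms vanish exactly at large but finite $\epsilon$. For $\lambda=0$ the difference $q=n-M$ obeys $\dot q=6Y$, so $q_\infty=q(T)+O(\alpha)$, which is negative. Since $nM\to0$, we have $n_\infty=[q_\infty]_+=0$.

Equation (14) has such a threshold for every $\lambda<1$, at $n_1/n_0=(1-\lambda)/(3-\lambda)$. For $\lambda>1$ it has none, and it falls as $|\dot B|^{\lambda/(\lambda-1)}$ at large $sn_0$.

The limit just taken keeps $sn_0$ bounded. When the ramp is slowed in a given gas, $sn_0$ and $\epsilon$ grow together, and much of the loss can occur before the crossing. We treat this case for $\lambda=\eta=\eta_m=0$. We shall prove that *whenever $sn_0$ and $\epsilon$ both exceed certain absolute constants,*

$$
n_\infty=0,\qquad M_\infty\asymp N_*\equiv\min\left\{n_0,\Big(\frac{\mu|\dot B|}{|g|\gamma}\Big)^{2/3}\right\}.\tag{21}
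$$

Here $\asymp$ means that the ratio of the two sides lies between positive absolute constants. In the scaled units $N_*=\min(n_0,\gamma^{-2/3})$, and the hypothesis is that $N_*$ is large. Below, $C$ denotes absolute constants.

The proof rests on an energy identity. Put $\delta=-t$, and define $b>0$ by $N=b(\delta+6b)$. Then $\psi=-b$ is a stationary state of the lossless equations, provided that $k=\delta+4b$ is positive, that is, for $\delta>-\sqrt{8N}$. Write

$$
\psi=-b+\xi,\qquad \xi=u+iv,\qquad \Omega=\delta+12b .
$$

The energy $H=\delta M+2X$ and its stationary value $H_0=\delta b^2-2b(N-2b^2)$ obey

$$
\dot H=-M-2\gamma\delta nM-2\gamma NX,\qquad \dot H_0=-b^2-2b\dot N,
$$

where $\dot N=-6\gamma nM$. For the excess energy $E=H-H_0$, substitution gives

$$
\begin{aligned}
E&=\Omega u^2+kv^2-4u|\xi|^2,\\
\dot E&=-(1+2\gamma nN/b)|\xi|^2+2(b+\gamma nN)u,\\
\dot v&=-\Omega u+2|\xi|^2+4u^2-\gamma nv .
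\end{aligned}
$$

The term linear in $u$ is removed by passing to $\mathcal E=E+Av$, with $A=2(b+\gamma nN)/\Omega$. The result is

$$
\dot{\mathcal E}=-\frac{\delta u^2+(\delta+8b)v^2}{\Omega}-\frac{2\gamma nN^2}{b^2\Omega}|\xi|^2+\varrho v,\qquad
\varrho=\dot A-\frac{8\gamma nNv}{\Omega}-\gamma nA .\tag{22}
$$

The second term of $\varrho$ cancels the contribution to $\dot A$ from the coherent part $4nv$ of $\dot n$. Only slow rates remain in $\varrho$, namely $\dot\delta=-1$, $\dot N$, $\dot b=(b+\dot N)/\Omega$, and the part $-2\gamma nM$ of $\dot n$. The sweep is now followed through three stages.

The first stage lasts until $\delta$ first equals $K\sqrt N$, where $K$ is a large fixed number. Let $y$ now denote $|\xi|/b$, which tends to zero at the start as $t_0\to-\infty$. While $y\le1/2$, the ratios $b\delta/N$, $n/N$, $k/\delta$, and $\Omega/\delta$ are all $1+O(K^{-2})$, and $M\asymp b^2$. Therefore $d(N^{-2})/dt\asymp\gamma/\delta^2$. For early enough $t_0$ this integrates to

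$$
N^2\asymp\min(n_0^2,\delta/\gamma).\tag{23}
$$

Define $\Gamma=1/\delta+\gamma N$ and $\sigma=\Gamma/\delta$. Equation (23) and $\delta^2\ge K^2N$ imply $\delta^{-2}\le C/N_*$ and $(\gamma N/\delta)^3\le C\gamma^2$. Hence $\sigma\le C/N_*$.

All the slow logarithmic rates are $O(\Gamma)$, so $A=O(b\Gamma)$ and $\varrho=O(b\Gamma^2)$. The quadratic terms in Eq. (22) add up to at most $-0.9\,\delta\,\Gamma|\xi|^2$. For the normalized quantity $Z=\delta\mathcal E/N^2$ we obtain

$$
Z=[1+O(K^{-2})]\,y^2+O(\sigma y),\qquad \dot Z\le-\Gamma y\,(y/2-C\sigma)\quad\text{when }Z\ge0 .
$$

Thus $Z$ cannot rise above a constant times $N_*^{-2}$. It follows that $y=O(1/N_*)$, and the condition $y\le1/2$ is never violated. By Eq. (23), the stage ends with $N\asymp N_*$ and $|\xi|=O(N_*^{-1/2})$.

The second stage lasts until $\delta=-\sqrt{7N}$, and takes a time $O(N_*^{1/2})$. Since $d(1/N)/dt\le\gamma\le N_*^{-3/2}$, the relation $N\asymp N_*$ persists. Consequently $b$, $k$, and $\Omega$ are all $\asymp N_*^{1/2}$, while $A=O(1)$ and $\varrho=O(N_*^{-1/2})$.

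As long as $|\xi|$ is small compared with $N_*^{1/2}$, a suitable $C$ gives

$$
\mathcal E+CN_*^{-1/2}\asymp N_*^{1/2}|\xi|^2+N_*^{-1/2}.
$$

By Eq. (22), the logarithmic growth rate of this quantity is at most $O(N_*^{-1/2})$. It therefore grows by a bounded factor, and $|\xi|$ and $E$ both remain $O(N_*^{-1/2})$.

In the third stage $t\ge\sqrt{7N}$. We compare

$$
\tilde H=H-\frac{\delta N}2=\frac{tn}2+2X\qquad\text{with}\qquad H_c=\frac N4\Big(\frac t2-\sqrt{\frac{3N}2}\Big)>0 .
$$

Since $\tilde H\ge n\,[t/2-\sqrt{2(N-n)}]$, the inequality $\tilde H<H_c$ implies $n<N/4$. This inequality holds at the start of the stage. There $\tilde H=E-bk^2/2\le E=O(N_*^{-1/2})$, whereas $H_c\asymp N_*^{3/2}$.

While $n\le N/4$ we have $M\ge3N/8$, and Eqs. (15) give

$$
\frac d{dt}(\tilde H-H_c)\le\frac n2-\frac N8-\gamma nM\left(\frac t4+\frac94\sqrt{\frac{3N}2}-\frac{2N}{\sqrt M}\right)\le0 .
$$

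The last step uses $\sqrt7/4+\frac94\sqrt{3/2}>3.41$ and $2\sqrt{8/3}<3.27$. Hence $n<N/4<M$ at all later times, and $nM\to0$ forces $n_\infty=0$.

The upper bound on $M_\infty$ in Eq. (21) holds because $N$ decreases. For the lower bound take $T=\ell N_*^{1/2}$ with a large fixed $\ell$. Then $N(T)\ge N_*/(C\ell)$ and $q(T)<-N(T)/8$. By Eq. (16), the later change of $q$ is $O(\ell^{-1/2})N(T)$. Thus $M_\infty=-q_\infty\ge N(T)/16$, which completes the proof of Eq. (21).

Both $sn_0$ and $\epsilon$ are proportional to $1/|\dot B|$. For every $\gamma>0$ and every initial density there is therefore a nonzero ramp speed below which no atoms survive, whereas Eq. (1) predicts $n_\infty\propto|\dot B|$. For still slower ramps the molecular density scales as $|\dot B|^{2/3}$, with bounds independent of $n_0$. Together with Eq. (19), this also shows that for any number above the threshold (20), extinction occurs at all larger $sn_0$ once $\epsilon$ is large enough.

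It is useful to locate the Na resonances on the $\epsilon$ scale. Reference [7] gives $|g|^2=2\pi\hbar^2|a_a|\mu\Delta/m$, with atomic mass $m$, scattering length $a_a=3.4$ nm, and $\mu=3.3\mu_B$. The widths are $\Delta=0.001$ mT and $0.1$ mT for the 85.3 mT and 90.7 mT resonances.

For $n_0=10^{15}\,\mathrm{cm}^{-3}$ and $\gamma=10^{-10}\,\mathrm{cm^3/s}$, Eq. (2) gives $\epsilon\approx3\,sn_0$ and $\epsilon\approx300\,sn_0$, respectively. The stronger resonance thus lies on the weak-deactivation side. At $sn_0=2$, Eq. (19) gives 12% survival, against 33% from Eq. (1). Also $U_a/\hbar\approx1.2\times10^{-10}\,\mathrm{cm^3/s}$, so $\eta$ need not be small.

These results concern the mean-field equations (3), which omit kinetic energy, secondary collisions, and dissociation into noncondensate pairs. Dissociation competes with deactivation when the molecular level rises [8], so no fit to the data of Refs. [1,2] is attempted. The natural test is a downward sweep, followed by a hold time long compared with $1/(\gamma M)$. We have not found a closed form at intermediate $\epsilon$, and the constants in Eq. (21) have not been evaluated.

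---

[1] S. Inouye *et al.*, Nature **392**, 151 (1998).

[2] J. Stenger *et al.*, Phys. Rev. Lett. **82**, 2422 (1999).

[3] F. A. van Abeelen and B. J. Verhaar, Phys. Rev. Lett. **83**, 1550 (1999).

[4] F. H. Mies, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **61**, 022721 (2000).

[5] T. Köhler, K. Góral, and T. Gasenzer, Phys. Rev. A **70**, 023613 (2004).

[6] E. Timmermans, P. Tommasini, M. Hussein, and A. Kerman, Phys. Rep. **315**, 199 (1999).

[7] V. A. Yurovsky, A. Ben-Reuven, P. S. Julienne, and C. J. Williams, Phys. Rev. A **60**, R765 (1999).

[8] V. A. Yurovsky, A. Ben-Reuven, P. S. Julienne, and C. J. Williams, Phys. Rev. A **62**, 043605 (2000).

[9] V. A. Yurovsky, cond-mat/0611054.

[10] A. M. Ishkhanyan, arXiv:0912.4763.

[11] A. P. Itin and P. Törmä, Phys. Rev. A **79**, 055602 (2009).

[12] N. A. Sinitsyn and F. Li, Phys. Rev. A **93**, 063859 (2016); C. Sun and N. A. Sinitsyn, Phys. Rev. A **94**, 033808 (2016).

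[13] R. K. Malla, V. Y. Chernyak, C. Sun, and N. A. Sinitsyn, Phys. Rev. Lett. **129**, 033201 (2022).

[14] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (NBS, Washington, 1964), Chaps. 9, 13, and 14.

[15] H. Flaschka and A. C. Newell, Commun. Math. Phys. **76**, 65 (1980); A. S. Fokas, A. R. Its, A. A. Kapaev, and V. Yu. Novokshenov, *Painlevé Transcendents: The Riemann-Hilbert Approach* (AMS, Providence, 2006).

[16] M. N. Rosenbluth, Phys. Rev. Lett. **29**, 565 (1972); V. A. Yurovsky, A. Ben-Reuven, and P. S. Julienne, Phys. Rev. A **65**, 043607 (2002).
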